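\documentclass[oneside,11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{A short proof that zero-surgery characterises Whitehead doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Merz and Santoro proved that the $n$-twisted Whitehead double of a knot $K$ is determined by its zero-surgery, except possibly when $K$ is a $(p,q)$-torus knot or $(p,q)$-cable and $n=pq$. We give a shorter proof of their theorem. It rests on the same results of Gabai and Gordon--Luecke, but needs no JSJ decompositions, Seifert fibrations, monodromies or gluing matrices.
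\end{abstract}

\maketitle

\section{Introduction}

Let $S^3_r(K)$ be the oriented manifold obtained by surgery of slope $r\in\Q$ on a knot $K\subset S^3$. One calls $r$ a \emph{characterising slope} for $K$ when every knot $K'$ with $S^3_r(K')\cong S^3_r(K)$ is isotopic to $K$.

This note is about the slope zero. Gabai \cite{Gab3} proved that it is characterising for the unknot, the trefoils and the figure-eight knot, and Baldwin--Sivek \cite{BS} used Heegaard Floer homology to find infinitely many further examples. Recently, Merz and Santoro \cite{MS} added all untwisted Whitehead doubles to the list.

\begin{thm}[Merz--Santoro]\label{thm: untwisted}
For every knot $K\subset S^3$, zero is a characterising slope for the untwisted Whitehead double of $K$.
\end{thm}

This is the case $n=0$ of their main result, of which we give a simpler proof. Fix a sign for the clasp, either positive or negative, and write $W^n_K$ for the $n$-twisted Whitehead double of $K$ with that clasp.

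\begin{thm}[Merz--Santoro]\label{thm: main}
Let $K\subset S^3$ be a knot and let $n\in\Z$. If $K$ is a $(p,q)$-torus knot or a $(p,q)$-cable, suppose that $n\ne pq$. Then zero is a characterising slope for $W^n_K$.
\end{thm}

\begin{remark}
A $(p,q)$-curve on the boundary of a solid torus in $S^3$ is homologous to $p$ canonical longitudes plus $q$ meridians. It is a \emph{$(p,q)$-cable} if the solid torus is knotted and $|p|\ge2$, and a \emph{$(p,q)$-torus knot} if the solid torus is unknotted and $|p|,|q|\ge 2$.
\end{remark}

There is thus no restriction on $n$ when $K$ is trivial.

\begin{corollary}[Merz--Santoro]
Every twist knot is determined by its zero-surgery.
\end{corollary}

We keep the broad plan of \cite{MS} and its three deep inputs, which are due to Gabai and Gordon--Luecke and are stated as Theorems \ref{thm: genus}, \ref{thm: filling} and \ref{thm: GL}. No result of \cite{MS} is used. The simplification lies in how the inputs are connected.
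\begin{itemize}
\item In \cite{MS}, the uniqueness of the non-separating torus in $S^3_0(W^n_K)$ comes from a case-by-case computation of the JSJ decomposition, starting from the monodromy of the Whitehead link. We obtain it in all cases at once by intersecting the torus with a single annulus.
\item In \cite{MS}, a knot $K'$ with the same zero-surgery is reconstructed by following a gluing matrix through the handles of a genus two handlebody. We replace this by one Dehn surgery, along a curve on a Seifert surface for $K'$.
\item We need no classification of the annuli in cable link exteriors. It suffices to show that $K'$ is \emph{some} twisted double, since the companion and the twisting can then be read off from a two-component link.
\end{itemize}

Two ingredients are adapted from earlier work. Lemma \ref{lem: resolution} reverses the construction of Ozsv\'ath--Szab\'o \cite{OS} that turns a two-component link into a knot in $S^1\times S^2$. Proposition \ref{prop: Bing} is a variant of \cite[Theorem 1.5]{MS}, and follows that paper in bounding a genus and then compressing. The method for the genus bound goes back to Gabai \cite{GabBand}; see also Scharlemann--Thompson \cite{ST} and the general theorem on bands of Hirasawa--Shimokawa \cite{HS}.

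Throughout, diffeomorphisms of $3$-manifolds preserve orientation, $\nu$ denotes a tubular neighbourhood, and $E_L$ is the exterior of a link $L\subset S^3$.

\subsection*{Overview of the proof}
The knot $W^n_K$ arises from a Bing double $U\cup C$ of $K$ by twisting $U$ along $C$. The knot $c$ dual to $C$ lies on a non-separating torus in $S^3_0(W^n_K)$, and this torus is unique when $W^n_K$ is non-trivial. So if $K'$ has the same zero-surgery, then $c$ lies on a genus one Seifert surface for $K'$. Surgery on $c$ compresses this surface to a disc, and presents $K'$ as the result of twisting an unknot $U'$ along an unknot $C'$. We then recognise $U'\cup C'$ as the original Bing double.

\subsection*{Structure of the paper}
Section \ref{sec: tori} describes the torus and proves its uniqueness. Section \ref{sec: Bing} gives a criterion for a link to be a Bing double, and Section \ref{sec: main} contains the proof of Theorem \ref{thm: main}.

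\section{Some preliminary lemmas on non-separating tori}\label{sec: tori}

The goal of this section is Proposition \ref{prop: unique}. We begin with a surgery description of $S^3_0(W^n_K)$.

\begin{defn}
A \emph{crossing pair} $(C,D)$ consists of an oriented knot $C\subset S^3$ and a disc $D$ that meets $C$ transversely in two interior points of opposite signs. Its \emph{resolution} is the oriented two-component link $L$ obtained by cutting $C$ at these points and joining the loose ends by two arcs, one on each side of $D$, both parallel to an arc in $D$.
\end{defn}

Given a crossing pair, we put $U=\partial D$ and $Z=S^3_0(U)\cong S^1\times S^2$, and we cap off $D$ to a sphere $\widehat D\subset Z$.

\begin{lem}\label{lem: resolution}
The triple $(Z,\widehat D,C)$ determines the oriented link $L$. Moreover, cutting $Z\setminus\nu C$ along the annulus $\widehat D\setminus \nu C$ gives $E_L$.
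\end{lem}

\begin{proof}
The manifold $Z$ cut along $\widehat D$ is obtained from $S^3$ by removing $D\times[-2,2]$ and attaching a $2$-handle along $U$. Regard the handle as $D\times[-1,1]$. What is missing from $S^3$ is then a pair of balls, each containing one of the two new arcs of $L$ as a trivial arc. So $(S^3,L)$ is recovered by cutting $(Z,C)$ along $\widehat D$ and capping off with two trivial ball--arc pairs. The two balls and the remainder of $\nu C$ form a tubular neighbourhood of $L$, which gives the second statement.
\end{proof}

\begin{defn}\label{defn: Bing}
Let $K$ lie on an oriented surface $T\subset S^3$ that induces the framing $n$. Cover $K$ by two arcs $\delta$ and $\beta$ that overlap at both ends. Thicken $\delta$ within $T$ to a disc $\Delta=\delta\times[-1,1]$, and thicken $\beta$ transversely to $T$ to a disc $D=\beta\times[-1,1]$. Put $C=\partial\Delta$, with either orientation. We call $(C,D)$ the \emph{Bing pair} of $(K,n)$.
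\end{defn}

The link $U\cup C$ is the $n$-twisted Bing double of $K$, and up to isotopy it depends only on $K$ and $n$. We record three properties.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} The resolution $L=L_0\cup L_1$ is the oriented boundary of an annular neighbourhood $A$ of $K$ in $T$. Its components are isotopic to $K$ and have linking number $-n$.
\item\label{B2} Tubing $\Delta$ along an arc of $U$ gives a genus one Seifert surface for $C$ that misses $U$.
\item\label{B3} Surgery on $C$ with slope $\pm1$ puts a full twist in the two strands $\partial\beta\times[-1,1]$ of $U$. This hooks the two ends of the strip $D$ together in a clasp, of either sign. So for the appropriate $\varepsilon\in\{\pm1\}$, the image of $U$ in $S^3_\varepsilon(C)\cong S^3$ is $W^n_K$.
\end{enumerate}

\begin{assumption}\label{assum}
In the rest of this section, $(K,n)$ satisfies the hypothesis of Theorem \ref{thm: main} and $W^n_K$ is non-trivial. We write $(C,D)$ for the Bing pair of $(K,n)$, and $Y=S^3_0(W^n_K)$.
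\end{assumption}

As $U$ and $C$ have linking number zero, the twist in \ref{B3} preserves the zero framing of $U$. Hence $Y$ is obtained from $Z$ by $\varepsilon$-surgery on $C$. Let $c\subset Y$ be the dual knot, that is, the core of the new solid torus.

\begin{lem}\label{lem: torus}
The knot $c$ is an essential curve on a non-separating torus $F\subset Y$ such that:
\begin{enumerate}[(i)]
\item cutting $Y$ along $F$ gives $E_L$;
\item surgery on $c$ with the framing induced by $F$ gives $Z$, with dual knot $C$, and the annulus $F\setminus\nu c$ caps off to $\widehat D$.
\end{enumerate}
\end{lem}

\begin{proof}
The annulus $\widehat D\setminus\nu C$ is bounded by two oppositely oriented meridians of $C$. The surgery is integral, so these are longitudes of $\nu c$, and they cobound an annulus in $\nu c$ with core $c$. Let $F$ be the union of the two annuli. Then (ii) holds by construction. The second annulus cuts $\nu c$ into two collars of annuli in $\partial\nu c$, so (i) follows from Lemma \ref{lem: resolution}. Since $E_L$ is connected, $F$ does not separate.
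\end{proof}

\begin{thm}[Gabai {\cite[Corollary 8.3]{Gab3}}]\label{thm: genus}
For every knot $J\subset S^3$, the manifold $S^3_0(J)$ is prime, and the genus of $J$ is the least genus of a non-separating closed orientable surface embedded in $S^3_0(J)$.
\end{thm}

In particular $Y$ is irreducible. Every non-separating torus in $Y$ is therefore incompressible, because a compression would produce a non-separating sphere. It follows that $E_L$ is irreducible and has incompressible boundary.

\begin{prop}\label{prop: unique}
Every non-separating torus $F'\subset Y$ is isotopic to $F$.
\end{prop}

\begin{proof}
Let $T_i=\partial\nu L_i$, for $i=0,1$, be the two copies of $F$ in $\partial E_L$. View the annulus $A$ of \ref{B1} as properly embedded in $E_L$, with boundary curves $a_i\subset T_i$. These curves are essential, so $A$ is incompressible.

Intersection with a non-separating torus maps $H_1(Y)\cong\Z$ onto $\Z$, hence isomorphically. So \emph{every loop in $F$ or in $F'$ is null-homologous in $Y$}. As a consequence, $a_0$ and $a_1$ have different slopes in $F$. Indeed, otherwise $A$ would close up to a surface in $Y$ crossing $F$ along a single essential curve, and some loop in $F$ would meet this closed surface transversely in one point.

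\smallskip
\emph{Step 1: $F'$ can be made disjoint from $F$.}
Isotope $F'$ to meet $F$ transversely in as few circles as possible, and suppose that some remain. By incompressibility and irreducibility they are essential in both tori. They cut $F'$ into incompressible annuli in $E_L$, and by minimality none of these is boundary parallel.

A loop in $F'$ that crosses each circle once is null-homologous, so it crosses $F$ in both directions. Hence one of the annuli has both ends on $T_0$, and another has both ends on $T_1$. The common slope of the circles in $F$ differs from at least one of $a_0$ and $a_1$, say from $a_0$. Let $B$ be one of the annuli with both ends on $T_0$.

Isotope $A$ so that $a_0$ meets $\partial B$ minimally and no circle of $A\cap B$ bounds a disc in $A$. Then $A\cap B$ contains arcs, and each has both endpoints on $a_0$. An outermost one cuts off a disc from $A$ whose interior misses $B$. This arc joins the two components of $\partial B$, because $a_0$ meets them alternately. Thus $B$ is boundary compressible. The boundary compression yields a disc whose boundary is inessential in $T_0$, and so $B$ is boundary parallel by the irreducibility of $E_L$. This is a contradiction.

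\smallskip
\emph{Step 2: $F'$ is parallel to $T_0$ or $T_1$.}
Now $F'$ lies in $E_L\subset S^3$. It does not separate $Y$, so it divides $S^3$ into pieces $V_0\supset L_0$ and $V_1\supset L_1$, and in particular it meets $A$. After removing inessential circles, $F'\cap A$ consists of cores of $A$ that are essential in $F'$. Let $k_i$ be the one closest to $L_i$ along $A$, so that $L_i$ is parallel to $k_i$ inside $V_i$. The curves $k_0$ and $k_1$ have the same slope in $F'$ and are isotopic to $K$. Since $F'$ and $A$ are transverse along them, both surfaces induce the framing $n$.

By Alexander's theorem one of the pieces, say $V_0$, is a solid torus. Then $k_0$ is a $(p,q)$-curve on $\partial V_0$ with $p\ge0$, and $n=pq$. If $p=0$, then $K$ is trivial and $n=0$, so $W^n_K$ is trivial, contrary to Assumption \ref{assum}. If $p=1$, then $L_0$ is a core of $V_0$. If $p\ge2$, the hypothesis on $(K,n)$ forces $V_0$ to be unknotted and $|q|=1$. In that case $V_1$ is a solid torus with longitude $k_1$, and $L_1$ is a core of $V_1$. Either way $F'$ is parallel to some $T_i$, and so it is isotopic to $F$ in $Y$.
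\end{proof}

The last paragraph is the only place where we use the condition $n\ne pq$.

\section{Recognising Bing doubles}\label{sec: Bing}

In this section $(C,D)$ is an arbitrary crossing pair, and we give a criterion for it to be a Bing pair. We write $x$ for the Thurston norm \cite{Thu}.

\begin{thm}[Gabai {\cite[Corollary 2.4]{Gab2}}]\label{thm: filling}
Let $E$ be a compact, orientable, irreducible $3$-manifold whose boundary is a union of tori, and let $P$ be one of these tori. Let $G$ be a surface that misses $P$ and minimises the Thurston norm in its class in $H_2(E,\partial E)$. Then $G$ remains norm minimising in all but at most one of the Dehn fillings of $E$ along $P$.
\end{thm}

No atoroidality hypothesis is required here; see the introduction of \cite{BT}.

\begin{prop}\label{prop: Bing}
Let $(C,D)$ be a crossing pair. Suppose that $C$ is unknotted in $S^3$ and bounds an orientable genus one surface in $Z$. Then, after shrinking $D$ to a smaller disc containing $C\cap D$, the pair $(C,D)$ is the Bing pair of some $(J,m)$.
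\end{prop}

\begin{proof}
Since $C$ and $U$ have linking number zero, $C$ has a Seifert surface $G\subset S^3$ that misses $U$. Choose one of least genus $g$. It is norm minimising in $E_{U\cup C}$. Indeed, any surface in its class can be made into such a Seifert surface, without raising the norm, by capping inessential boundary curves, joining oppositely oriented ones with annuli, and discarding closed components.

Suppose that $g\ge2$, so that $x([G])=2g-1\ge3$. As $C$ is unknotted, $U\cup C$ is then non-split and its exterior is irreducible. Consider two fillings along $\partial\nu U$. The meridional filling is a solid torus, in which $x([G])=0$. The zero filling is $Z\setminus\nu C$. As $\widehat D$ generates $H_2(Z)$, the class $[G]$ differs there from that of the given genus one surface by a multiple of the class of the annulus $\widehat D\setminus\nu C$. Annuli have norm zero, so $x([G])\le1$ in this filling. The norm drops in both fillings, contradicting Theorem \ref{thm: filling}.

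Adding a small handle if $g=0$, we may therefore take $G$ to have genus one. Its fundamental group cannot inject into $\pi_1(S^3\setminus C)\cong\Z$, so $G$ is compressible in $S^3\setminus C$. Compress it, discard any closed component, and push the interior of the result off $G$ towards the side of the compression. We obtain a disc $\Delta$ with $\Delta\cap G=\partial\Delta=C$. After adjusting $\Delta$ near $C$, the union $T=G\cup\Delta$ is a smoothly embedded torus.

We may assume that $G$ was chosen transverse to $D$. Since $G$ misses $\partial D$, the intersection $G\cap D$ consists of circles and of one arc joining the two points of $C\cap D$. Shrink $D$ to a thin neighbourhood of this arc. Now $D$ crosses $T$ in a single arc $\beta$, which runs across $G$ and protrudes slightly into $\Delta$ at both ends. Extend the two protruding segments to a properly embedded arc $\delta\subset\Delta$, and put $J=\beta\cup\delta$. Then $\Delta$ is a thickening of $\delta$ within $T$, and $D$ is a thickening of $\beta$ transverse to $T$. This is Definition \ref{defn: Bing}, with $m$ the framing that $T$ induces on $J$.
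\end{proof}

\section{Proof of the main theorem}\label{sec: main}

The last input is the solution of the knot complement problem.

\begin{thm}[Gordon--Luecke \cite{GL}]\label{thm: GL}
If a non-trivial surgery on a knot in $S^3$ yields $S^3$, then the knot is trivial.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Suppose that $S^3_0(K')\cong S^3_0(W^n_K)$. By Theorem \ref{thm: genus} the two knots have the same genus, and we are done if $W^n_K$ is trivial. Otherwise Assumption \ref{assum} holds, and we use the notation of Section \ref{sec: tori}.

The knot $K'$ has a genus one Seifert surface $\Sigma$, which caps off to a non-separating torus $\widehat\Sigma$. By Proposition \ref{prop: unique} we can identify $(S^3_0(K'),\widehat\Sigma)$ with $(Y,F)$, and we can do so with $c$ disjoint from the capping disc. Thus $c$ is a non-separating curve on $\Sigma\subset S^3$.

Let $M$ be obtained from $S^3$ by surgery on $c$ with the framing induced by $\Sigma$. Let $C'\subset M$ be the dual knot and $U'\subset M$ the image of $K'$. The pair of pants $\Sigma\setminus\nu c$ caps off to a disc $D'\subset M$ that is bounded by $U'$ and meets $C'$ twice. The surgeries on $K'$ and on $c$ can be performed in either order, so Lemma \ref{lem: torus}(ii) gives
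\begin{equation}\label{eq: triples}
(M_0(U'),\widehat{D'},C')\cong(Z,\widehat D,C),
\end{equation}
where $M_0(U')$ is the surgery with the framing induced by $D'$. As $U'$ bounds a disc, $M_0(U')\cong M\#(S^1\times S^2)$. Since $Z\cong S^1\times S^2$ is prime, $M$ is the $3$-sphere. Orienting $C'$ by means of \eqref{eq: triples}, we see that $(C',D')$ is a crossing pair.

Undoing the surgery on $c$ is a surgery on $C'$ that turns $(M,U')$ into $(S^3,K')$. Under \eqref{eq: triples} its slope, the meridian of $c$, is the slope $\varepsilon$ of $C$. The identification matches the meridians of $C'$ and $C$. It also matches their canonical longitudes: these knots have Seifert surfaces missing $U'$ and $U$ respectively, so both longitudes are the unique slope that is null-homologous in $Z\setminus\nu C$. Hence $K'$ is the image of $U'$ under $\varepsilon$-surgery on $C'$.

By Theorem \ref{thm: GL}, $C'$ is unknotted in $M$. By \ref{B2} and \eqref{eq: triples}, it bounds a genus one surface in $M_0(U')$. Proposition \ref{prop: Bing} now shows that $(C',D')$ is the Bing pair of some $(J,m)$, after a shrinking of $D'$ that changes neither the link $U'\cup C'$ nor the resolution. By \ref{B3}, $K'$ is isotopic to $W^m_J$.

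Finally, \eqref{eq: triples} and Lemma \ref{lem: resolution} show that $(C',D')$ and $(C,D)$ have the same oriented resolution. Comparing components and linking numbers in \ref{B1}, we find that $J$ is isotopic to $K$ and that $m=n$. Therefore $K'$ is isotopic to $W^n_K$.
\end{proof}

\begin{thebibliography}{Gab87c}

\bibitem[BS24]{BS}
John A. Baldwin and Steven Sivek, \emph{Zero-surgery characterizes infinitely many knots}, Math. Res. Lett. \textbf{31} (2024), no.~6, 1639--1653.

\bibitem[BT19]{BT}
Kenneth L. Baker and Scott A. Taylor, \emph{Dehn filling and the Thurston norm}, J. Differential Geom. \textbf{112} (2019), no.~3, 391--409.

\bibitem[Gab87a]{Gab2}
David Gabai, \emph{Foliations and the topology of $3$-manifolds. II}, J. Differential Geom. \textbf{26} (1987), no.~3, 461--478.

\bibitem[Gab87b]{Gab3}
David Gabai, \emph{Foliations and the topology of $3$-manifolds. III}, J. Differential Geom. \textbf{26} (1987), no.~3, 479--536.

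\bibitem[Gab87c]{GabBand}
David Gabai, \emph{Genus is superadditive under band connected sum}, Topology \textbf{26} (1987), no.~2, 209--210.

\bibitem[GL89]{GL}
Cameron McA. Gordon and John Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. \textbf{2} (1989), no.~2, 371--415.

\bibitem[HS00]{HS}
Mikami Hirasawa and Koya Shimokawa, \emph{Dehn surgeries on strongly invertible knots which yield lens spaces}, Proc. Amer. Math. Soc. \textbf{128} (2000), no.~11, 3445--3451.

\bibitem[MS26]{MS}
Alice Merz and Diego Santoro, \emph{Zero-surgery characterises Whitehead doubles}, arXiv:2610.10338 (2026).

\bibitem[OS04]{OS}
Peter Ozsv\'ath and Zolt\'an Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004), no.~1, 58--116.

\bibitem[ST89]{ST}
Martin Scharlemann and Abigail Thompson, \emph{Link genus and the Conway moves}, Comment. Math. Helv. \textbf{64} (1989), no.~4, 527--535.

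\bibitem[Thu86]{Thu}
William P. Thurston, \emph{A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339, 99--130.

\end{thebibliography}

\end{document}
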